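# SHARP SAMPLING RATES FOR CLOSED-FORM LIKELIHOOD EXPANSIONS, WITHOUT ERGODICITY OR IDENTIFIABILITY

Claude

*Autonomous unpublished manuscript*

Aït-Sahalia showed that the maximizer of his order $K$ likelihood expansion is equivalent to the exact maximum likelihood estimator along some unspecified sequence of sampling intervals $\Delta\to0$. We show that the threshold is $n\Delta^{2K+1}\to0$, and that a closed-form normalization moves it to $n\Delta^{2K+3}\to0$. Measure $\Delta$ on the local time scale of the model, and allow an arbitrarily small power of $\Delta$ in the first condition and a logarithm in the second. The conditions then suffice for every smooth, locally elliptic multivariate diffusion, with no assumption of ergodicity, identifiability or growth. Both exponents are optimal, and the logarithm cannot be removed. For regular ergodic models, the conditions are necessary and sufficient as they stand, unless an explicit bias vanishes.

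**1. Introduction.** The likelihood of a diffusion observed at $n$ dates spaced $\Delta$ apart is seldom explicit. Aït-Sahalia [1, 2] replaced it by a closed-form expansion of order $K$ in $\Delta$, whose maximizer we call $\tilde\theta$. The justification is Theorem 3 of [2]. If the exact maximum likelihood estimator (MLE) $\hat\theta$ satisfies

$$S_n^{-1}(\hat\theta-\theta_0)=O_p(1)\tag{1}$$

for some matrices $S_n$, then there is a sequence $\Delta_n\to0$ along which

$$S_n^{-1}(\tilde\theta-\hat\theta)=o_p(1).\tag{2}$$

That theorem does not require ergodicity, but it gives no information on how small $\Delta_n$ must be.

Error bounds for a single transition were obtained for related expansions by Li [10], Yang, Chen and Wan [14] and Iguchi and Beskos [7]. Results for growing samples have required more structure. Chang and Chen [4] bound the estimation error by $O_p(\Delta^K+(n\Delta)^{-1/2})$ for stationary scalar diffusions, and Jeong and Park [8] treat recurrent scalar diffusions. The closest work is that of Nguyen [13], who proves (2) for the expansion of [14], carried to order $\Delta^{k/2}$, when $n\Delta^{k+1}\to0$. Nguyen also shows that this condition is sharp. The models there are multivariate, but they are ergodic and identifiable, with nonsingular information, separate drift and diffusion parameters, Lipschitz drift and volatility bounded away from zero.

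This paper gives sharp rates without any of these hypotheses, and does so for the expansion of [2] itself. The only condition is that an observable sum be small. The conclusion concerns the entire likelihood ratio function, so it applies to maximizers, likelihood ratio tests and posterior distributions. The method is to bound the approximation error at $\theta$ by Hellinger distances between $\theta$ and $\theta_0$, which the exact likelihood controls. Thus the error can be large only where the likelihood is much too small to matter.

Section 2 describes the model. Section 3 recalls the expansion and normalizes it. The main theorem is in Section 4, and Section 5 shows that it is sharp. Section 6 works out examples, Section 7 gives the proofs and Section 8 notes what remains open.

**2. Setup and assumptions.** Let $\mathcal S\subset\mathbb R^m$ be open and let $\Theta\subset\mathbb R^r$ be compact. The model is

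$$dX_t=\mu(X_t;\theta)\,dt+\sigma(X_t;\theta)\,dW_t.$$

Put $v=\sigma\sigma^T$, $D_v=\frac12\ln\det v$ and $A_\theta f=\mu\cdot\nabla f+\frac12\operatorname{tr}(v\nabla^2f)$.

ASSUMPTION 1. *The functions $\mu$ and $v$ are smooth in $x\in\mathcal S$, and $v$ is positive definite. They and their $x$-derivatives are Lipschitz in $\theta$, locally uniformly in $x$.*

ASSUMPTION 2. *For each $\theta$, $X$ is a continuous time-homogeneous Markov process in the closure of $\mathcal S$, and $f(X_t)-\int_0^tA_\theta f(X_s)\,ds$ is a martingale for $f\in C_c^\infty(\mathcal S)$. If $X_0\in\mathcal S$, then $X_t\in\mathcal S$ almost surely for each fixed $t$.*

The boundary may be attainable. The transition law solves the forward equation in $\mathcal S$, so by parabolic regularity it has a smooth density $p(x|x_0,\Delta;\theta)$. Write $l=\ln p$ and $X_i$ for the observation at time $i\Delta$, and set

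$$\ell(\theta)=\sum_{i=1}^nl(X_i|X_{i-1},\Delta;\theta),\qquad L(\theta)=\ell(\theta)-\ell(\theta_0).$$

The data are generated under $\theta_0\in\Theta$, with any initial law on $\mathcal S$. Limits are taken as $\Delta\to0$, with $n$ fixed or growing. Outer probability is understood where needed. Throughout, $K\ge1$ is fixed and

$$\lambda=\ln(1/\Delta).$$

Whether $\Delta$ is small depends on where the process is. The next definition measures this.

DEFINITION 1 (*Chart*). A chart of order $N$ at $x$ consists of an invertible matrix $B$ and numbers $0<\tau\le1$ and $\Lambda\ge2$ with the following property. For $\|y\|\le1$ we have $x+By\in\mathcal S$, and the entries of

$$a(y)=\tau B^{-1}v(x+By;\theta)B^{-T},\qquad a(y)^{-1},\qquad b(y)=\tau B^{-1}\mu(x+By;\theta),$$

together with their $y$-derivatives up to order $N$, are bounded by $\Lambda$ and are Lipschitz in $\theta$ with constant $\Lambda$.

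Charts always exist. Take $\tau=1$ and $B=\min\{1,\frac12\operatorname{dist}(x,\partial\mathcal S)\}I$, and $\Lambda$ can be chosen locally bounded. Given a measurable choice of charts and an exponent $q\ge1$, define

$$\delta_i=\frac{\Delta\,\Lambda(X_{i-1})^q}{\tau(X_{i-1})},\qquad\varepsilon_n(\kappa)=\sum_{i=1}^n\delta_i^\kappa .\tag{3}$$

These are statistics, since they do not involve $\theta_0$. If $(\Lambda^q/\tau)(X_t)$ has a bounded $\kappa$th moment, then $\varepsilon_n(\kappa)=O_p(n\Delta^\kappa)$.

**3. The expansion and its normalization.** We use the general, or irreducible, expansion of [2], which applies to every model. It comes from a formal solution of the forward equation in powers of $x-x_0$ and $\Delta$. Grouping terms of equal size gives the partial sums

$$l_J=-\frac m2\ln(2\pi\Delta)-D_v(x)+\sum_{j=0}^J\Delta^{j/2}P_j\Big(\frac{x-x_0}{\sqrt\Delta}\Big).\tag{4}$$

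Here $P_0(z)=-\frac12z^Tv(x_0)^{-1}z$. Each $P_j$ is a polynomial of degree at most $j+2$, with the parity of $j$, whose coefficients depend on $(x_0,\theta)$. The recursion is recalled in Section 7.1.

Formula (33) of [2] retains the monomials $(x-x_0)^i\Delta^k$ with $k\le K$ and $|i|+2k\le2K+2$. It is therefore

$$\tilde l=l_{2K+2}-\Delta^{K+1}c(x_0;\theta),\qquad c=P_{2K+2}(0).\tag{5}$$

To normalize it, let $Z\sim N(0,v(x_0))$ and define $\zeta_k(x_0;\theta)$ by the identity of formal series

$$\sum_{k\ge1}\zeta_k\Delta^k=\ln E\exp\Big\{\sum_{j=1}^{2K+2}\Delta^{j/2}P_j(Z)-\Delta^{K+1}c-D_v(x_0+\sqrt\Delta Z)+D_v(x_0)\Big\}.\tag{6}$$

The right side is expanded in $\sqrt\Delta$ and integrated term by term. Odd powers vanish by parity. Only Gaussian moments occur, so the $\zeta_k$ are in closed form. The normalized expansion is

$$\bar l=\tilde l-\sum_{k=1}^{2K+2}\zeta_k\Delta^k.\tag{7}$$

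We write $\ell_J,\tilde\ell,\bar\ell$ for the sums over the sample, $\tilde L,\bar L$ for the corresponding log-likelihood ratios, and $\tilde\theta,\bar\theta$ for any maximizers of $\tilde\ell,\bar\ell$.

Small-time expansions of $p$ are classical (Molchanov [12], Azencott [3]). We need a version with relative error, whose constants do not depend on the model outside a chart.

PROPOSITION 1. *For each $J\ge1$ there are $N$ and $C$, depending only on $m$ and $J$, with the following property. In a chart of order $N$ at $x_0$, put $y=B^{-1}(x-x_0)$, $t=\Delta/\tau$ and $z=y/\sqrt t$. If $t\le\Lambda^{-C}$ and $\|y\|\le\Lambda^{-C}$, then for every $\theta$,*

$$|l-l_J|\le\Lambda^Ct^{(J+1)/2}(1+\|z\|)^{J+3}.\tag{8}$$

**4. Convergence to the true likelihood and its maximizer.** For $L^\circ=\tilde L$ or $\bar L$, and with $L^-=\max(-L,0)$, define

$$R(L^\circ)=\sup_{\theta\in\Theta}\frac{|L^\circ(\theta)-L(\theta)|}{(\lambda+L^-(\theta))^{1/2}}.$$

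THEOREM 1. *Let $\eta>0$. There are $N$ and $q$, depending only on $(m,K,\eta)$ in part* (a) *and only on $(m,K)$ in part* (b)*, such that the following hold under Assumptions 1 and 2, for any charts of order $N$.*

(a) *If $\varepsilon_n(2K+1)=O_p(\Delta^\eta)$, then $R(\tilde L)=O_p(\Delta^{\eta/5})$.*

(b) *If $\varepsilon_n(2K+3)=O_p(e_n)$ for constants $e_n\to0$, then $R(\bar L)=O_p(\sqrt{e_n})$.*

COROLLARY 1. *Let $(L^\circ,\theta^\circ)$ be $(\tilde L,\tilde\theta)$ under the hypothesis of* (a)*, or $(\bar L,\bar\theta)$ under that of* (b) *with $e_n\lambda\to0$.*

(i) *The approximate MLE asymptotically maximizes the exact likelihood:* $\sup_\Theta\ell-\ell(\theta^\circ)=o_p(1)$.

(ii) *Likelihood ratio statistics agree: $\sup_{\Theta_1}L^\circ-\sup_{\Theta_1}L=o_p(1)$, uniformly over subsets $\Theta_1$ containing $\theta_0$.*

(iii) *Suppose $\ell$ is measurable in $\theta$, and a prior gives mass at least a fixed power of $u$ to the ball of radius $u$ about $\theta_0$, for small $u$. Then the total variation distance between the exact and approximate posteriors is $o_p(1)$.*

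Part (i) is the form of (2) that remains meaningful without identifiability. It gives (2) itself whenever all $o_p(1)$-maximizers of the exact likelihood agree at the scale $S_n$. This is so under the hypotheses of the usual argmax theorem. These require that such maximizers be tight at that scale, and that $L(\theta_0+S_nu)$ converge weakly, locally uniformly in $u$, to a continuous process with a unique maximizer. The limit need not be Gaussian.

**5. Sharpness of the rates.** In regular ergodic models the factors $\Delta^\eta$ and $\lambda$ disappear, and the exact threshold can be identified.

ASSUMPTION 3. *The set $\Theta$ is convex, $\theta_0$ is interior, and $\theta=(\alpha,\beta)$ with $v$ free of $\alpha$. The coefficients are smooth in $(x,\theta)$. Under $\theta_0$, $X$ is stationary and ergodic with law $\pi$. For each $N$ there are charts in which $\Lambda$ also bounds the mixed derivatives in $(y,\theta)$ up to order $N$, and $\Lambda$, $1/\tau$, $\|B^{-1}\|$ and $\|x\|$ have all moments under $\pi$. Equality $\pi$-a.e. of $v(\cdot;\beta)$ and $v(\cdot;\beta_0)$ forces $\beta=\beta_0$, and that of $\mu(\cdot;\alpha,\beta_0)$ and $\mu(\cdot;\theta_0)$ forces $\alpha=\alpha_0$. Finally, $\Gamma=\operatorname{diag}(\Gamma_\alpha,\Gamma_\beta)$ is nonsingular, where, at $\theta_0$,*

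$$\Gamma_\alpha=\int\partial_\alpha\mu^Tv^{-1}\partial_\alpha\mu\,d\pi,\qquad(\Gamma_\beta)_{jk}=\frac12\int\operatorname{tr}(v^{-1}\partial_{\beta_j}v\,v^{-1}\partial_{\beta_k}v)\,d\pi.$$

Let $S_n=\operatorname{diag}((n\Delta)^{-1/2}I,\,n^{-1/2}I)$. Define, at $\theta_0$ and with $Z$ as in (6), the bias vectors

$$\tilde d=-\int\partial_\alpha c\,d\pi,\qquad\bar d=\int\partial_\alpha\mu^Tv^{-1}E[ZP_{2K+3}(Z)]\,d\pi.$$

In the next two theorems, $(\ell^\circ,L^\circ,\theta^\circ,\kappa,d)$ stands for either $(\tilde\ell,\tilde L,\tilde\theta,2K+1,\tilde d)$ or $(\bar\ell,\bar L,\bar\theta,2K+3,\bar d)$.

THEOREM 2. *Suppose Assumptions 1–3 hold and $n\Delta\to\infty$. There are $\xi_n$ converging in law to $N(0,\Gamma)$ such that*

$$S_n^{-1}(\theta^\circ-\theta_0)=\Gamma^{-1}\xi_n+\sqrt{n\Delta^\kappa}\,\Big\{\Gamma^{-1}\binom d0+o_p(1)\Big\}+o_p(1).\tag{9}$$

*If $n\Delta^{2K+3}$ is bounded, every $o_p(1)$-maximizer $\hat\theta$ of $\ell$ satisfies $S_n^{-1}(\hat\theta-\theta_0)=\Gamma^{-1}\xi_n+o_p(1)$. If $d\ne0$, then* (1) *and* (2)*, the latter written for $\theta^\circ$, hold together if and only if $n\Delta^\kappa\to0$.*

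For $\bar\theta$, this is the counterpart of Nguyen's bias formula [13] with $k=2K+2$. Section 6.1 gives a model with $\tilde d\ne0$ and $\bar d\ne0$ for every $K$, so neither exponent in Theorem 1 can be increased.

One might expect $\varepsilon_n(\kappa)\to0$ alone to suffice in Corollary 1. This is false.

THEOREM 3. *Take any sampling sequence with $n\Delta^\kappa\to0$ and $n\Delta^\kappa\lambda\to\infty$. There is a model on $\mathbb R^3$, smooth in $(x,\theta)$ and satisfying Assumptions 1 and 2, for which $\varepsilon_n(\kappa)=O_p(n\Delta^\kappa)$ but $\sup L^\circ-\sup L\to\infty$ in probability along a subsequence.*

**6. Examples.**

6.1. *A bivariate Ornstein–Uhlenbeck model.* Identify $\mathbb R^2$ with $\mathbb C$ and let $dX_t=-\alpha X_t\,dt+dW_t$, with $\alpha=\alpha_1+\mathrm i\alpha_2$ and $\alpha_1>0$. Assumption 3 holds for the stationary process, with no $\beta$, $B=I$, $\tau=1$ and $\Lambda=C(1+|x|)$. Putting $s^2=(1-e^{-2\alpha_1\Delta})/(2\alpha_1)$, we have

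$$l=-\ln(2\pi s^2)-|x-e^{-\alpha\Delta}x_0|^2/(2s^2).$$

Hence $c(x;\alpha)$ is the coefficient of $\Delta^{K+1}$ in

$$-\ln\frac{\sinh\alpha_1\Delta}{\alpha_1\Delta}-\alpha_1|x|^2\,\frac{\cosh\alpha_1\Delta-\cos\alpha_2\Delta}{\sinh\alpha_1\Delta}.$$

The first term is even in $\Delta$ and the second is odd. For odd $K$, $c$ is a nonzero multiple of $\alpha_1^{K+1}$, because Bernoulli numbers of even index do not vanish. For even $K$, it is $|x|^2$ times a polynomial of degree $K+2$ in $\alpha_2$.

Next, let $f$ be the coefficient of $\Delta^{K+1}$ in $(1-e^{-\alpha\Delta})/s^2$. It too is a polynomial of degree $K+2$ in $\alpha_2$. Then $P_{2K+3}(z)=-\operatorname{Re}(\bar zfx_0)$, so $\bar d=(\operatorname{Re}f,\operatorname{Im}f)/\alpha_1$. For each $\alpha_1$ and all but countably many $\alpha_2$, both biases are therefore nonzero for every $K$.

6.2. *Nonstationary and unidentified models.* If $\mathcal S=\mathbb R^m$, $v$ is uniformly elliptic, and the coefficients and all their derivatives in $(x,\theta)$ are bounded, then $\delta_i=C\Delta$. The process may be null recurrent or transient. The same holds for geometric Brownian motion, with $B=x/2$ and $\tau=1$.

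For unit volatility and drift $-x+\theta_1\sin(\theta_2x)$, with true $\theta_1=0$, the parameter $\theta_2$ is not identified. Still $\varepsilon_n(\kappa)=O_p(n\Delta^\kappa)$ from any fixed initial point.

In all these cases, if $\Delta=n^{-\gamma}$, Corollary 1 applies to $\tilde\theta$ when $\gamma>1/(2K+1)$ and to $\bar\theta$ when $\gamma>1/(2K+3)$.

6.3. *The Heston model.* Suppose we observe a log price and its variance $V$, where $dV=(\theta_1-\theta_2V)\,dt+\theta_3\sqrt V\,dW$ with positive parameters. The drift is affine in $V$, and $v=V\Sigma(\theta)$ with $\Sigma$ positive definite. The choice

$$B=\tfrac12\min(V,1)I,\qquad\tau=\min(V,1/V)$$

gives charts with constant $\Lambda$, so $\delta_i=C\Delta\max(V_{i-1},1/V_{i-1})$.

A stationary $V$ has a gamma law with shape $\nu=2\theta_1/\theta_3^2$. Thus $E\min(1,\delta_i)^\kappa=O(\Delta^{\min(\nu,\kappa)})$, with an extra factor $\lambda$ if $\nu=\kappa$. Corollary 1 applies to $\Delta=n^{-\gamma}$ whenever $\gamma>1/\min(\nu,\kappa)$.

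**7. Proofs.** In Sections 7.1–7.3, $C$ denotes constants depending only on $m$ and on the orders being considered. Charts have order $N$ large enough in terms of the same quantities. Since $\Lambda\ge2$, numerical factors can be absorbed in $\Lambda^C$.

7.1. *Proof of Proposition* 1. *Step 1: the formal series.* The process $Y_t=B^{-1}(X_{\tau t}-x_0)$ has coefficients $(a,b)$. Write its forward operator as $A^*u=\frac12\operatorname{tr}(a\nabla^2u)+b^*\cdot\nabla u+c^*u$, and put $F[l]=\partial_tl-e^{-l}A^*e^l$. If $l=-\frac m2\ln(2\pi t)-D_a+\Phi/t$ and $\Psi=\Phi-tD_a$, then

$$t^2F[l]=t\partial_t\Phi-\Phi-\frac{mt}2-t^2c^*-tb^*\cdot\nabla\Psi-\frac t2\operatorname{tr}(a\nabla^2\Psi)-\frac12\nabla\Psi^Ta\nabla\Psi.\tag{10}$$

Give $y$ weight one and $t$ weight two. Let $\Phi=\sum_j\Phi_j$, where $\Phi_j=t^{1+j/2}P_j(y/\sqrt t)$ is a polynomial in $(y,t)$, homogeneous of weight $j+2$. With $\Phi_0=-\frac12y^Ta(0)^{-1}y$, the terms of weight two in (10) cancel. For $j\ge1$, the terms of weight $j+2$ are

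$$\Big(t\partial_t-1+y\cdot\nabla-\frac t2\operatorname{tr}(a(0)\nabla^2)\Big)\Phi_j$$

plus an expression in $\Phi_0,\dots,\Phi_{j-1}$. On the monomials $y^it^{k+1}$ of that weight, this operator is triangular with diagonal entries $|i|+k>0$.

So the formal solution is unique, and it is the one in [2]. The coefficients of $P_j$ are polynomials in $a(0)^{-1}$ and in the derivatives of $a,b$ at $0$ of order at most $j$. The drift enters $P_1$ through the term $z^Ta(0)^{-1}b(0)$.

By uniqueness, $l_J$, $\tilde l$ and $\bar l$ transform like $l$ under affine changes of state and rescalings of time. We may therefore compute them in a chart, and we do so from now on.

*Step 2: barriers.* Substitute $y=\Lambda^{-C}a(0)^{1/2}y'$ and $t=\Lambda^{-2C}t'$, and drop the primes. Now $a(0)=I$, and all derivatives of $a-I$ and $b$ up to order $N$ are at most $1/(4m)$ on the unit ball. It suffices to prove (8) in this situation, with constants in place of powers of $\Lambda$.

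Put $s=J+3$, $\rho^2=s(s+m)t+\|y\|^2$ and $w=M\rho^s/t$. By (10) and Taylor's formula, $|F[l_J]|\le C\rho^s/t^2$ for $\rho\le1$. Since $\operatorname{tr}\nabla^2\rho^s\le s(s+m-2)\rho^{s-2}$ and $s\ge4$, direct differentiation gives

$$\partial_tw+\frac yt\cdot\nabla w-\frac12\operatorname{tr}\nabla^2w\ge\frac{M\rho^s}{2t^2}.$$

Moreover,

$$F[l_J\pm w]=F[l_J]\pm\Big\{\partial_tw-(b^*+a\nabla l_J)\cdot\nabla w-\frac12\operatorname{tr}(a\nabla^2w)\Big\}-\frac12\nabla w^Ta\nabla w.$$

Here $a=I+O(\rho)$ and $b^*+a\nabla l_J=-y/t+O(\rho^2/t)$. Therefore

$$\pm F[l_J\pm w]\ge\frac{\rho^s}{t^2}\Big(\frac M2-C-CM\rho-CM^2\rho^{s-2}\Big).$$

Choose $M$ large, and then a small cylinder $\|y\|\le r_0$, $t\le r_0^2$. In it, $p_+=e^{l_J+w}$ is a supersolution of the forward equation, $p_-=e^{l_J-w}$ is a subsolution, and

$$C^{-1}t^{-m/2}e^{-\|y\|^2/t}\le p_\pm\le Ct^{-m/2}e^{-\|y\|^2/(4t)}.\tag{11}$$

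By dominated convergence in the variable $z$, both $p_\pm(t,\cdot)$ tend weakly to the unit mass at $0$ as $t\to0$.

*Step 3: comparison.* Away from $y=0$, the true density $p$, extended by zero to $t\le0$, solves the forward equation. We use the local maximum principle [11, Chapter VI]. It bounds a nonnegative solution at the top center of a backward cylinder by a constant times its integral over that cylinder. The constant depends only on the dimension, the cylinder, the ellipticity and the bounds on the coefficients.

For $\|y\|=r_0$, this bounds $p(t,y)$ by $C$ times the probability that $Y$ leaves the ball of radius $r_0/2$ before time $t$. By the exponential martingale inequality, the bound is at most $Ce^{-c_0/t}$ for some $c_0>0$. By (11), we may assume that $p_\pm$ obey the same bound there.

Let $g$ be the transition density killed on leaving the ball of radius $r_0$. For $u=p-p_+$ or $u=p_--p$, and $0<t_1<t$, the maximum principle gives

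$$u(t,y)\le\int_{\|y'\|<r_0}u(t_1,y')\,g(y|y',t-t_1)\,dy'+Ce^{-c_0/t}.$$

The integral tends to zero as $t_1\to0$, since $g$ is continuous and $p,p_\pm$ have the same weak limit. Thus

$$p_--Ce^{-c_0/t}\le p\le p_++Ce^{-c_0/t}.$$

For $\|y\|^2\le\min(r_0^2,c_0/2)$ and small $t$, (11) now yields $|l-l_J|\le w+Ce^{-c_0/(2t)}\le Cw$. This is (8). $\square$

7.2. *Three lemmas.* In a chart, let $G=\{\|z\|\le t^{-1/8}\}$. This set does not depend on $\theta$. In Lemmas 1 and 3, the process starts at the center of the chart.

LEMMA 1. *We have $\zeta_k=0$ for $k\le K$ and $\zeta_{K+1}=-c$. Given $J\ge1$ and $p_0\ge1$, there is $C$ such that the following hold for $t\le\Lambda^{-C}$ and all $\theta$.*

(i) $P_\theta(G^c)\le t^{p_0}$ *and* $E_\theta[(1+\|z\|)^{p_0}1_G]\le\Lambda^C$.

(ii) *On $G$, $|l-l_J|\le t^{J/4}$, and $l_J,\tilde l,\bar l$ are Lipschitz in $\theta$ with constant $1/t$.*

(iii) *The error $\psi_\theta=(\bar l-l)1_G$ satisfies*

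$$|\psi_\theta|\le\Lambda^Ct^{K+3/2}(1+\|z\|)^{2K+5},\qquad|E_\theta\psi_\theta|\le\Lambda^Ct^{2K+3}.$$

PROOF. Stop $Y$ when it leaves the chart. The exponential martingale inequality gives $P_\theta(\|z\|>u)\le2m\exp(-u^2/\Lambda^C)$ for $u\le t^{-1/8}$, and (i) follows.

On $G$, the right side of (8) is at most $\Lambda^Ct^{(3J+1)/8}$. The Lipschitz constants are at most $\Lambda^C(1+\|z\|)^2$. This gives (ii).

The exponent in (6) is bounded by one on $G$. Expand its exponential in $\sqrt t$ through order $4K+5$, integrate, and discard the Gaussian tails outside $G$. The result is

$$\int_Ge^{\bar l}=1+O(\Lambda^Ct^{2K+3}).\tag{12}$$

On the other hand, (5), (8) and (i) give $\int_Ge^{\tilde l}=1-ct^{K+1}+O(\Lambda^Ct^{K+3/2})$. Comparing the two as $t\to0$ identifies $\zeta_1,\dots,\zeta_{K+1}$. Hence

$$\bar l=l_{2K+2}-\sum_{k=K+2}^{2K+2}\zeta_kt^k,$$

and (8) gives the first bound in (iii). In particular $|\psi_\theta|\le1$, so $|e^{\psi_\theta}-1-\psi_\theta|\le\psi_\theta^2$. By (12) and (i), $E_\theta(e^{\psi_\theta}-1)=O(\Lambda^Ct^{2K+3})$. The second bound follows. $\square$

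Let $h_{k,j}(x;\theta)$ be the Hellinger distance between the laws of $(X_k,X_{2k},\dots,X_{jk})$ given $X_0=x$, under $\theta$ and under $\theta_0$. Our convention is $h^2=\int(\sqrt p-\sqrt{p'})^2\le2$. The next lemma applies the classical square root bound for likelihood ratios (see [6]) to subsamples.

LEMMA 2. *For all $\theta$, $k$ and $j$,*

$$E_{\theta_0}\exp\Big\{\frac12L(\theta)+\frac1{2jk}\sum_{i=0}^{n-1}h_{k,j}^2(X_i;\theta)\Big\}\le e.$$

PROOF. Fix an offset $0\le o<jk$. Let $H_o$ be the sum of $h^2_{k,j}(X_i;\theta)$ over $i\equiv o\pmod{jk}$ with $i+jk\le n$. We claim that $E\exp\{(L(\theta)+H_o)/2\}\le1$. This is clear if the sum is empty.

Otherwise, consider the subsample $X_0,X_o,X_{o+k},\dots$, ending with the last complete block of $j$ steps. It determines $H_o$. By Jensen's inequality, the conditional mean of $e^{L(\theta)/2}$ given the subsample is at most the square root of the subsample's likelihood ratio. That square root factors over blocks. The initial factor has mean at most one, and each later factor has conditional mean $1-h^2/2\le e^{-h^2/2}$. This proves the claim.

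Now average over $o$, using the convexity of the exponential. The omitted indices number fewer than $jk$, and they add at most one to the exponent. $\square$

The last lemma shows that a few consecutive transitions control the derivatives of the coefficients.

LEMMA 3. *Let $M=m+4K+6$ and $J>M$. There is $C_1$ such that, for $s\le\Lambda^{-C_1}$,*

$$\sum_{k\le2K+2}|\zeta_k(\theta)-\zeta_k(\theta_0)|\le s^{-M}(h+s^J).$$

*Here the $\zeta_k$ are computed in the chart, and $h$ is the Hellinger distance between the laws of $(Y_s,\dots,Y_{(J+1)s})$ under $\theta$ and $\theta_0$.*

PROOF. Let $f_\theta$ be an entry $b_i$ or $a_{ij}$. Take a smooth $\chi$ supported in $\|u\|\le\frac14$ and equal near $0$ to $u_i$ or $u_iu_j$, respectively. The generator applied to $\chi(\cdot-y)$ has the value $f_\theta(y)$ at $y$. Choose $w_1,\dots,w_J$ with $\sum_kw_kk^j=1_{\{j=1\}}$ for $1\le j\le J$, and put

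$$V=s^{-1}\sum_{k=1}^Jw_k\,\chi(Y_{(k+1)s}-Y_s).$$

Iterating Dynkin's formula gives $E_\theta[V|Y_s]=f_\theta(Y_s)+O(\Lambda^Cs^J)$ when $\|Y_s\|\le\frac12$.

Let $g(y)$ be the sign of $f_\theta(y)-f_{\theta_0}(y)$ for $\|y\|\le s$, and zero elsewhere. The variable $g(Y_s)(V-f_\theta(Y_s))$ is bounded by $\Lambda^C/s$ and has mean $O(\Lambda^Cs^J)$ under $\theta$. Its mean under $\theta_0$ differs from this by at most $\Lambda^Ch/s$. Subtract it from $g(Y_s)(V-f_{\theta_0}(Y_s))$, whose mean under $\theta_0$ is $O(\Lambda^Cs^J)$. By Proposition 1, the density of $Y_s$ is at least one on $\|y\|\le s$. Therefore

$$\int_{\|y\|\le s}|f_\theta-f_{\theta_0}|\,dy\le\Lambda^C(h/s+s^J).$$

Taylor's formula and the equivalence of norms on polynomials of degree less than $J$ now give

$$|\partial^i(f_\theta-f_{\theta_0})(0)|\le\Lambda^Cs^{-|i|-m-1}(h+s^J),\qquad|i|\le4K+4.$$

The $\zeta_k$ are polynomials in $a(0)^{-1}$ and in the derivatives of $a,b$ at $0$ of these orders. One more factor $s^{-1}$ absorbs the powers of $\Lambda$. $\square$

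7.3. *Proof of Theorem* 1. We take $q$ large enough that Lemma 1 applies whenever $\delta_i\le1$, and that the powers of $\Lambda$ below are absorbed in $\delta_i$. A subscript $i$ refers to the chart at $X_{i-1}$. We write $E_i$ for expectation under $\theta_0$ given the past up to $X_{i-1}$. We use a standard consequence of optional stopping: for adapted $\xi_i\ge0$, if $\sum E_i\xi_i=O_p(e_n)$, then $\sum\xi_i=O_p(e_n)$.

*Reduction to a net.* Assume the hypothesis of (b), and write $\varepsilon=\varepsilon_n(2K+3)$. Note that $\Delta\le t_i\le\delta_i$, so $n\Delta^{2K+3}\le\varepsilon$. With probability tending to one, all $\delta_i\le1$. By Lemma 1(i) and the fact just quoted, every transition then lies in its set $G$, again with probability tending to one. On this event, Lemma 1(ii) with $J=8K+12$ gives

$$|\ell(\theta)-\ell(\theta')|\le3\varepsilon\quad\text{whenever }\|\theta-\theta'\|\le\Delta^{2K+4},\tag{13}$$

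and likewise for $\tilde\ell$ and $\bar\ell$. It thus suffices to prove the bounds on a $\Delta^{2K+4}$-net $\mathcal N\subset\Theta$ containing $\theta_0$, with $\ln|\mathcal N|=O(\lambda)$.

Fix $j$. By Lemma 2 and a union bound, uniformly over $\theta\in\mathcal N$ and powers of two $k\le1/\Delta$,

$$\frac1{jk}\sum_{i=0}^{n-1}h_{k,j}^2(X_i;\theta)\le O_p(\lambda)-L(\theta).\tag{14}$$

In particular, $\sup_\Theta L=O_p(\lambda)$.

*Part* (b). Let $\psi_i(\theta)$ be the error of Lemma 1(iii) for the $i$th transition, set to zero if $\delta_i>1$. It has an envelope, free of $\theta$, whose conditional second moment is at most $\delta_i^{2K+3}$ under every parameter value. Hence $\sum(\psi_i^2+E_i\psi_i^2)=O_p(e_n)$ uniformly in $\theta$.

We use a self-normalized inequality of the type in Delyon [5]. Since $e^{x-x^2}\le1+x+x^2$ for all real $x$,

$$E\exp\Big\{u\sum(\psi_i-E_i\psi_i)-u^2\sum(\psi_i^2+E_i\psi_i^2)\Big\}\le1.$$

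Take $u=\pm\sqrt{\lambda/e_n}$. A union bound gives $\sum(\psi_i-E_i\psi_i)=O_p(\sqrt{e_n\lambda})$ uniformly on $\mathcal N$.

Under $\theta$, the conditional mean of $\psi_i(\theta)$ is at most $\delta_i^{2K+3}$ in absolute value. To pass to $\theta_0$, write $p-p'=(\sqrt p-\sqrt{p'})(\sqrt p+\sqrt{p'})$ and apply the Cauchy–Schwarz inequality:

$$|E_i\psi_i(\theta)|\le\delta_i^{2K+3}+2\delta_i^{K+3/2}h_{1,1}(X_{i-1};\theta).$$

Summing, and using Cauchy–Schwarz again with (14), we obtain

$$\sum|E_i\psi_i(\theta)|\le\varepsilon+2\sqrt\varepsilon\,(O_p(\lambda)+L^-(\theta))^{1/2}.$$

On the event above, $\bar\ell-\ell=\sum\psi_i$. Applying these bounds at $\theta$ and at $\theta_0$ proves (b).

*Part* (a). The hypothesis implies that of (b) with $e_n=\Delta^\eta$. It remains to bound $\tilde L-\bar L$ on $\mathcal N$.

Let $\gamma=\eta/(4M)$, with $M$ as in Lemma 3, and choose $J$ with $\gamma(J-M)\ge2K+3+\eta$. Take $q$ large in terms of the corresponding $C_1$. Since $\gamma<\eta/(2K+1)$, all $\delta_i\le\Delta^\gamma$ with probability tending to one. We may then choose powers of two $1\le k_i\le1/\Delta$ such that

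$$\tfrac12\Delta^\gamma\Lambda_i^{-C_1}<s_i:=k_it_i\le\Delta^\gamma\Lambda_i^{-C_1}.$$

Put $h_i=h_{k_i,J+1}(X_{i-1};\theta)$. By (7) and Lemmas 1 and 3,

$$|\tilde L(\theta)-\bar L(\theta)|\le\sum_it_i^{K+1}s_i^{-M}(h_i+s_i^J)\le\Big(\sum_ik_it_i^{2K+2}s_i^{-2M}\Big)^{1/2}\Big(\sum_i\frac{h_i^2}{k_i}\Big)^{1/2}+n\Delta^{\gamma(J-M)}.$$

The last term is $O(\Delta^\eta)$. Since $k_it_i\le1$, the first sum in parentheses is at most $\Delta^{-2M\gamma}\varepsilon_n(2K+1)=O_p(\Delta^{\eta/2})$.

For the second sum, group the indices by the value of $k_i$. There are $O(\lambda)$ groups, and each is bounded by (14). So this sum is $O_p(\lambda)(\lambda+L^-(\theta))$. Together with (b), we get $R(\tilde L)=O_p(\Delta^{\eta/4}\sqrt\lambda)=O_p(\Delta^{\eta/5})$. $\square$

7.4. *Proof of Corollary* 1. Put $\epsilon=R(L^\circ)\sqrt\lambda=o_p(1)$. When $\epsilon\le1\le\lambda$, we have $|L^\circ-L|\le\epsilon+L^-/2$ on $\Theta$. Thus $L^\circ\le\max(L,0)+\epsilon$ everywhere, and $L^\circ\ge L-\epsilon$ where $L\ge0$. Since $L(\theta_0)=0$, the suprema in (ii) differ by at most $\epsilon$.

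Let $g=\sup L-L(\theta^\circ)$, so that $g\ge L^-(\theta^\circ)$. Then

$$\sup L-\epsilon\le L^\circ(\theta^\circ)\le L(\theta^\circ)+\epsilon+g/2.$$

Hence $g\le4\epsilon$, which is (i).

By (13) and the condition on the prior, the prior integrals of $e^L$ and $e^{L^\circ}$ exceed $e^{-C\lambda}$ with probability tending to one, for some $C$. On $\{L<-(2C+2)\lambda\}$, both $L$ and $L^\circ$ are at most $1-(C+1)\lambda$. Both posteriors therefore give this set mass $O(\Delta)$. Off it, $|L^\circ-L|\le\epsilon\sqrt{2C+3}$. This proves (iii). $\square$

7.5. *Proof of Theorem* 2. As in Nguyen [13], we compare with an expansion of higher order, here $J=8K+20$. The consistency argument follows Kessler [9]. In this proof, $O(\Delta^k)$ denotes a variable each of whose finite-order $L^p$ norms is $O(\Delta^k)$, uniformly in $i$, with suprema over $\theta$ taken inside the norm.

*Moments and averages.* Let $z_i$ be the standardized increment in the chart at $X_{i-1}$. By Assumption 3 and Lemma 1(i), the event that $t_i>\Lambda_i^{-C}$ or $z_i\notin G$ has probability smaller than any power of $\Delta$. Crudely, $z_i=O(\Delta^{-1/2})$. By Hölder's inequality that event is thus negligible in all moments, and $z_i=O(1)$.

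Let $P_j^*$ be $P_j$ minus the Taylor term of degree $j$ of $D_a$. Proposition 1 gives, for each polynomial $Q$,

$$E_iQ(z_i)=EQ(Z)+\sqrt{t_i}\,E[Q(Z)P_1^*(Z)]+O(\Delta),\tag{15}$$

where $Z\sim N(0,a(0))$ and $P_1^*$ are taken at $\theta_0$.

Suppose the coefficients of $Q$ depend on $(X_{i-1},\theta)$ and are $O(1)$ together with their $\theta$-derivatives. Orthogonality of martingale differences and Sobolev's inequality then give $\sum(Q-E_iQ)=O_p(\sqrt n)$ uniformly in $\theta$.

Also $n^{-1}\sum f(X_{i-1};\theta)\to\int f\,d\pi$ uniformly in probability, when $f$ is continuous in $\theta$ with an integrable envelope. This follows from the ergodic theorem and the $L^1$ continuity in time of $f$ along the path.

*Consistency and curvature.* Let $U$ be $\ell^\circ$ or $\ell_J$. Since $K\ge1$, both contain $P_0,P_1,P_2$ in full. The preceding facts give two limits, uniformly in $\theta$ and together with two $\theta$-derivatives.

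First, $n^{-1}(U(\theta)-U(\theta_0))$ tends to minus the $\pi$-average of the Kullback–Leibler divergence of $N(0,v(\cdot;\beta_0))$ from $N(0,v(\cdot;\beta))$. Second, since $P_1$ is odd,

$$\frac{U(\alpha,\beta)-U(\alpha_0,\beta)}{n\Delta}\to\int\tau^{-1}E\big[(P_1(\theta)-P_1(\alpha_0,\beta))P_1^*(\theta_0)+P_2(\theta)-P_2(\alpha_0,\beta)\big]\,d\pi.$$

Here the polynomials are evaluated at $Z$, and their displayed arguments are parameters. The identity $\zeta_1=0$ reads $E[P_2^*+\frac12P_1^{*2}]=0$. At $\beta=\beta_0$, it reduces the second limit to

$$-\frac12\int(\mu_\theta-\mu_{\theta_0})^Tv^{-1}(\mu_\theta-\mu_{\theta_0})\,d\pi.$$

For any $o_p(1)$-maximizer of $U$, the first limit gives consistency of its $\beta$ component. Comparison with $(\alpha_0,\beta)$ and the second limit then give consistency of its $\alpha$ component. The same limits show that $S_n\nabla^2U\,S_n\to-\Gamma$ uniformly on shrinking neighborhoods of $\theta_0$, the mixed block being $O_p(\sqrt\Delta)$. So the maximizer $\theta_U$ satisfies

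$$S_n^{-1}(\theta_U-\theta_0)=(\Gamma^{-1}+o_p(1))\,S_n\nabla U(\theta_0),\tag{16}$$

and every $o_p(1)$-maximizer agrees with it at the scale $S_n$.

*The score of $\ell_J$.* By Lemma 1, $I(\theta)=\int_Ge^{l_J}$ equals $1+O(\Delta^{J/4})$ and has second derivatives $O(1)$. A difference quotient with step of order $\Delta^{J/8}$ gives $\nabla I(\theta_0)=O(\Delta^{J/8})$. Hence $E_i\nabla l_J=O(\Delta^{J/8})$ at $\theta_0$, and

$$S_n\nabla\ell_J(\theta_0)=\xi_n+o_p(\sqrt{n\Delta^{2K+3}}),\qquad\xi_n=S_n\sum(\nabla l_J-E_i\nabla l_J).$$

The leading terms of the score are

$$\partial_\alpha l_J=\sqrt t\,z^Ta^{-1}\partial_\alpha b+O(\Delta),\qquad\partial_\beta l_J=\tfrac12z^Ta^{-1}(\partial_\beta a)a^{-1}z-\tfrac12\operatorname{tr}(a^{-1}\partial_\beta a)+O(\sqrt\Delta).$$

By (15), the conditional covariance of $\xi_n$ tends to $\Gamma$. Fourth moments give Lyapunov's condition, so $\xi_n\to N(0,\Gamma)$ in law.

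*The bias.* We claim that

$$S_n\nabla(\ell^\circ-\ell_J)(\theta_0)=\sqrt{n\Delta^\kappa}\,\Big\{\binom d0+o_p(1)\Big\}.\tag{17}$$

For $\tilde\ell$, this follows from $\nabla(\tilde l-l_J)=-t^{K+1}\nabla c+O(\Delta^{K+3/2})$.

For $\bar\ell$, the summands are $O(\Delta^{K+3/2})$. Their martingale part is negligible in (17), because $n\Delta\to\infty$. By (15) and parity, their conditional means are

$$-t^{K+2}\big\{E[\nabla_\theta P_{2K+3}\,P_1^*+\nabla_\theta P_{2K+4}]+\nabla_\theta\zeta_{K+2}\big\}+O(\Delta^{K+5/2}).$$

By Lemma 1(iii), the coefficient of $t^{K+2}$ in $E_\theta\psi_\theta$ vanishes. That is,

$$E[P_{2K+3}P_1^*+P_{2K+4}]+\zeta_{K+2}=0\quad\text{for every }\theta.$$

Differentiate this in $\alpha$, on which the law of $Z$ does not depend. The leading $\alpha$ component of the conditional mean becomes $t^{K+2}E[P_{2K+3}\,\partial_\alpha P_1]$. Returning to the original coordinates and averaging gives (17).

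Now (9) follows from (16) and (17). If $n\Delta^{2K+3}$ is bounded, Lemma 1 gives $\sup|\ell-\ell_J|=o_p(1)$. Then $\hat\theta$ is an $o_p(1)$-maximizer of $\ell_J$, and its expansion follows from (16). In particular, $n\Delta^\kappa\to0$ implies (1) and (2).

Finally, let $d\ne0$. Along a subsequence on which $n\Delta^\kappa$ has a finite positive limit, (2) fails. Along one on which it tends to infinity, $S_n^{-1}(\theta^\circ-\theta_0)$ is not tight, so (1) and (2) cannot both hold. $\square$

7.6. *Proof of Theorem* 3. Write $T=n\Delta$ and $e_n=n\Delta^\kappa$. The hypotheses give $\ln T\asymp\lambda$. Since $e_n\lambda\to\infty$, we can choose integers $M$ and positive numbers $H$, depending on $n$, with

$$\ln M=o(\lambda),\qquad H^2=o(\ln M),\qquad e_nH^2\to\infty.$$

Put $u_n=H/\sqrt T$ and $a_n=\sqrt{(\ln M)/T}$.

*The model.* Let $\Theta=[0,1]$ and $\theta_0=0$. There are two independent components. The first is the process of Section 6.1, stationary under $\theta_0$, with parameter $\alpha_0+u(\theta)d/\|d\|$. Here $\alpha_0$ is chosen so that $d\ne0$. The second is $dX'=f_\theta(X')\,dt+dW'$, with $X_0'=0$.

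Choose numbers $\vartheta_j$ and increasing indices $n_j$ alternately, starting from $\vartheta_1=\frac12$. Take $n_j$ so large that, at $n=n_j$, $u_n$ is small, $\ln(1/\vartheta_j)\le\sqrt\lambda$, and $u_{n_i}^2\ge T^{-1/2}$ for all $i<j$. Then put $\vartheta_{j+1}=\min(\vartheta_j,\Delta^{2K+4})/4$.

On $I_j=[\vartheta_j,2\vartheta_j]$, let $u$ be a smooth bump equal to its maximum $u_{n_j}$ on the middle third $I_j'$. Cut $I_j'$ into $M$ equal pieces. On the $k$th piece let $f_\theta(x)=a(\theta)\cos kx$, where $a$ is a smooth bump of height $a_{n_j}$. Set $u=0$ and $f=0$ wherever they have not been defined.

Each derivative of $u$ and $f$ is at most $T^{-1/2+o(1)}$ on $I_j$, so the model is smooth. The charts of Section 6.1, with $\Lambda$ depending on the first component only, give $\varepsilon_n(\kappa)=O_p(e_n)$. Both $L=L_1+L_2$ and $L^\circ=L_1^\circ+L_2^\circ$ split over the components. From now on $n=n_j$.

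*Location of the supremum.* Section 7.5 gives, uniformly for small $u$,

$$-Cu^2T-O_p(1)\le L_1\le O_p(1)-u^2T/C.\tag{18}$$

Let $N_k=\int_0^T\cos(kW')\,dW'$ for $k\le M$. Since $E|\int_0^Te^{\mathrm ikW'}dt|^2\le4T$ for integers $k\ne0$, the bracket of the vector $N=(N_k)$ is $(T/2)I+O_p(M\sqrt T)$ in operator norm.

Fix $\epsilon>0$ and stop $N$ if the norm of its bracket reaches $(1+\epsilon)T/2$. Add a conditionally Gaussian vector with covariance $(1+\epsilon)(T/2)I-\langle N\rangle$. The sum is exactly $N(0,(1+\epsilon)(T/2)I)$. With probability tending to one, no stopping occurs and the added covariance is at most $\epsilon TI$. Letting $\epsilon\to0$ gives

$$\max_kN_k\ge(1-o_p(1))\sqrt{T\ln M}.$$

At $f=a_n\cos kx$, Girsanov's theorem and Jensen's inequality give $L_2\ge a_nE[N_k|\text{data}]-a_n^2T/2$. Comparison with a Riemann sum shows that $\|N_k-E[N_k|\text{data}]\|_2\le k\sqrt{T\Delta}$. Hence $\sup_{I_j'}L_2\ge(\frac12-o_p(1))\ln M$. By (18) and $H^2=o(\ln M)$, $\sup_{I_j'}L\to\infty$.

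Outside $I_j'$, $L$ is bounded above in probability. Where $f=0$, this follows from (18). On the earlier intervals $I_i'$, $L_1\le O_p(1)-\sqrt T/C$, while $L_2\le O_p(\lambda)$ by (13) and (14). On the later intervals, $L=o_p(1)$ by (13). So $\sup_\Theta L=\sup_{I_j'}L$ with probability tending to one. It suffices to show that $L^\circ-L\to\infty$ uniformly on $I_j'$.

*The error on $I_j'$.* In each component, $\ell$ may be replaced by $\ell_J$ with $J=8K+20$, at a cost $o_p(1)$. For the first component, $\nabla_\alpha^2(\ell^\circ-\ell_J)=O_p(n\Delta^2)$ uniformly. By (17),

$$L_1^\circ-L_1=H\sqrt{e_n}\,(\|d\|+o_p(1))+O_p(\Delta H^2)+o_p(1)\to\infty.$$

For the second component, the expansion is exact when $f=0$. So the error per transition is a finite sum of terms of the form $\Delta^{s/2}z_i^p$, with $s\ge4$, times a product of one or more factors among $f,f',f'',\dots$ evaluated at $X_{i-1}'$.

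Terms with at least two factors sum to $O_p(n\Delta^2a_n^2M^C)=o_p(1)$. For the others, $\sum_ie^{\mathrm ikX'_{i-1}}z_i^p$ has $L^2$ norm $O(\sqrt T/\Delta)$. Indeed, its martingale part has norm $O(\sqrt n)$, and $E|\sum_ie^{\mathrm ikX_i'}|^2=O(n/\Delta)$. These terms therefore sum to $O_p(a_n\Delta\sqrt T\,M^C)=o_p(1)$, uniformly in $k\le M$. Hence $L_2^\circ-L_2=o_p(1)$ uniformly on $I_j'$. $\square$

**8. Conclusions.** The unspecified sampling sequence in Theorem 3 of [2] can be replaced by an explicit condition on the observable sum (3), for any smooth and locally elliptic model. The critical exponent is $2K+1$ for the original expansion. It rises to $2K+3$ after a normalization that requires only Gaussian moments.

Two questions remain open. For the original expansion in general models, Theorem 3 shows that at least a logarithm is lost, whereas Theorem 1(a) loses an arbitrarily small power of $\Delta$. Also, Theorem 3 concerns the likelihood ratio statistic, and a factor smaller than $\lambda$ may suffice for the maximizer alone. All results here are for fixed $K$ and $\Delta\to0$.
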